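\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Ample generics via ping-pong]{A ping-pong proof of ample generics for the homeomorphism group of the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kwiatkowska's theorem that the group $H(2^\N)$ of homeomorphisms of the Cantor set has ample generics. An explicit small perturbation puts any tuple of homeomorphisms into ping-pong position. An induction on word length shows that all tuples near the perturbed one have the same itineraries. A fiber product and the Baire category theorem then give a comeager diagonal conjugacy class.
\end{abstract}

\maketitle

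\section{Introduction}

Let $G$ be a Polish group and let $m\geq 1$. The \emph{conjugacy class} of a tuple in $G^m$ is its orbit under the action
\[
u\cdot(f_1,\ldots,f_m)=(uf_1u^{-1},\ldots,uf_mu^{-1}).
\]
If $G^m$ contains a comeager conjugacy class for each $m$, then $G$ is said to have \emph{ample generics}. The notion goes back to Hodges, Hodkinson, Lascar, and Shelah \cite{HHLS}, and in this form to Kechris and Rosendal \cite{KR}. It has strong consequences, among them the small index property and the continuity of all homomorphisms from $G$ into separable groups \cite{KR}.

For the group $H(2^\N)$ of homeomorphisms of the Cantor set and $m=1$, a dense conjugacy class was found by Glasner and Weiss \cite{GW} and by Akin, Hurley, and Kennedy \cite{AHK}. A comeager one was found by Kechris and Rosendal \cite{KR}, and described concretely by Akin, Glasner, and Weiss \cite{AGW}. Kwiatkowska settled the case of arbitrary $m$. Our purpose is to give a simpler proof of her result.

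\begin{theorem}[Kwiatkowska \cite{Kw}]\label{main}
For every $m\geq 1$ there is a comeager conjugacy class in $H(2^\N)^m$. That is, $H(2^\N)$ has ample generics.
\end{theorem}

We know of three earlier proofs. Kwiatkowska finds a coinitial family of finite structures, amalgamates them by repeatedly pruning a fiber product, and identifies the projective Fra\"{\i}ss\'{e} limit with a generic tuple. Doucha \cite{D} shows that a countable group has a generic action on the Cantor set exactly when its projectively isolated subshifts are dense. He verifies this for free products of finitely many finite or cyclic groups by means of coloring automata. Doucha, Melleray, and Tsankov \cite{DMT} recover the theorem from a model-theoretic form of that criterion and a study of Rauzy graphs. The last two papers prove much more than Theorem~\ref{main}.

The proof below works with the homeomorphisms themselves. It constructs no finite graphs, automata, subshifts of finite type, or Fra\"{\i}ss\'{e} limits. The simplification lies in two places. The approximation step is the single formula $g_s=u_{s^{-1}}f_su_s^{-1}$, in which the homeomorphisms $u_s$ are close to the identity (Lemma~\ref{dense}). The combinatorial step is a direct comparison of two nearby tuples, which does not require us to find out what their itineraries are (Lemma~\ref{stable}).

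Several of the ideas are borrowed. Our ping-pong partitions are a variant of the structures in \cite[Theorem 4.1]{Kw}, where each vertex branches in just one direction. The splitting of cells according to generators parallels \cite[Theorem 4.6]{Kw}. Propagating labels along the Cayley tree is also the idea behind Doucha's automata, and our pull-back induction is modeled on the usual shadowing argument for expanding maps. Section~\ref{generic} is a short direct proof of the part of Doucha's criterion \cite[Theorem A]{D} that we need. It uses two well-known facts, namely that actions amalgamate over a common factor and that a factor is a limit of conjugates of the extension (see \cite{DMT}). It ends with the category argument behind Rosendal's criterion \cite[Proposition 3.2]{BMT}. We prove all of this, and quote only textbook facts.

Section~\ref{prelim} fixes notation. In Section~\ref{pingpong} we show that itineraries are locally constant on a dense open set of tuples, and in Section~\ref{generic} we deduce Theorem~\ref{main}.

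\section{Partitions and itineraries}\label{prelim}

Put $X=2^\N$, fix a compatible metric $d$ on $X$, and let $H=H(2^\N)$ carry the topology of uniform convergence. A \emph{partition} is a finite partition of $X$ into non-empty clopen sets, called \emph{cells}. There are countably many partitions, and the open subgroups
\[
H_P=\{u\in H\colon u(A)=A\text{ for all }A\in P\}
\]
form a neighborhood basis at the identity of the Polish group $H$.

Fix $m\geq 1$. Let $F$ be the free group on $a_1,\ldots,a_m$, and let $S=\{a_1^{\pm1},\ldots,a_m^{\pm1}\}$. We identify a tuple $f\in H^m$ with the homomorphism $w\mapsto f_w$ from $F$ to $H$ that sends $a_i$ to the $i$th entry of $f$. Thus a tuple is the same as a family $(f_s)_{s\in S}$ in $H$ with $f_{s^{-1}}=f_s^{-1}$.

Given a partition $P$, the \emph{$P$-itinerary} of a point $x$ under $f$ is the function $F\to P$ that sends $w$ to the cell containing $f_w(x)$. Let
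\[
I_P(f)=\{\text{$P$-itinerary of $x$ under $f$}\colon x\in X\}\subseteq P^F.
\]
If $Q$ refines $P$, then $I_Q(f)$ determines $I_P(f)$: replace each cell of $Q$ by the cell of $P$ that contains it.

Besides the Baire category theorem, we use the following facts from \cite[7.4, 21.6, 8.46]{Ke}.
\begin{enumerate}
\item[(F1)] A non-empty, compact, metrizable, zero-dimensional space without isolated points is homeomorphic to $X$. In particular, so is every non-empty clopen subset of such a space.
\item[(F2)] The image of a continuous map between Polish spaces has the Baire property.
\item[(F3)] If a group acts on a Polish space by homeomorphisms and has a dense orbit, then every invariant set with the Baire property is meager or comeager.
\end{enumerate}

\section{Itineraries are locally constant on a dense open set}\label{pingpong}

This section contains the heart of the argument.

\begin{theorem}\label{constant}
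For a partition $P$, let $O_P$ be the set of tuples that have a neighborhood on which $I_P$ is constant. Then $O_P$ is open and dense in $H^m$.
\end{theorem}

Call $Q$ a \emph{ping-pong partition} for $f\in H^m$ if there is a map $\tau\colon Q\to S$ with the following property:
\begin{quote}
if $C\in Q$ and $s\in S\setminus\{\tau(C)\}$, then $f_s(C)$ is contained in a single cell $D\in Q$, and $\tau(D)=s^{-1}$.
\end{quote}
This is Klein's classical ping-pong condition, with the extra demand that the image lie in one cell.

\begin{lemma}\label{dense}
Let $P$ be a partition. Every non-empty open set $U\subseteq H^m$ contains a tuple that has a ping-pong partition refining $P$.
\end{lemma}

\begin{proof}
Fix $f\in U$. Since multiplication is continuous, after refining $P$ we may assume that $U$ contains every tuple $g$ with $g_s\in H_Pf_sH_P$ for all $s\in S$.

For $A\in P$ and $s\in S$ pick a point $x_{A,s}\in A$, so that these points lie in pairwise different orbits of the action $f$. This is possible because orbits are countable and cells are not. Let $B=B(A,s)$ be the cell containing $f_s(x_{A,s})$. As $s\neq s^{-1}$, we have $f_s(x_{A,s})\neq x_{B,s^{-1}}$. Hence sufficiently small clopen neighborhoods $N_{A,s}\subsetneq A$ of the points $x_{A,s}$ satisfy
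\[
f_s(N_{A,s})\subseteq B\setminus N_{B,s^{-1}}\qquad\text{for all $A$ and $s$, where $B=B(A,s)$.}
\]

Split each $A\in P$ into non-empty clopen sets $A_s$, $s\in S$. By (F1), for each $s$ there is $u_s\in H_P$ that maps $N_{A,s}$ onto $A\setminus A_s$, and so $A\setminus N_{A,s}$ onto $A_s$, for every $A\in P$. Define
\[
g_s=u_{s^{-1}}\,f_s\,u_s^{-1}.
\]
Then $g_{s^{-1}}=g_s^{-1}$, so $g$ is a tuple, and $g\in U$. For $B=B(A,s)$ we get
\[
g_s(A\setminus A_s)=u_{s^{-1}}\big(f_s(N_{A,s})\big)\subseteq u_{s^{-1}}\big(B\setminus N_{B,s^{-1}}\big)=B_{s^{-1}}.
\]
So $Q=\{A_t\colon A\in P,\ t\in S\}$, with $\tau(A_t)=t$, is a ping-pong partition for $g$.
\end{proof}

\begin{lemma}\label{stable}
Let $Q$ be a ping-pong partition for $f$, and let $g$ be a tuple with $g_s(C)=f_s(C)$ for all $s\in S$ and $C\in Q$. Then $I_Q(g)=I_Q(f)$.
\end{lemma}

\begin{proof}
Say that a pair of points $(x,y)$ \emph{agrees at} $w\in F$ if $f_w(x)$ and $g_w(y)$ lie in the same cell of $Q$.

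\smallskip
\noindent\textbf{Claim 1.} If $x,y\in C\in Q$, then $(x,y)$ agrees at every reduced word whose rightmost letter is not $\tau(C)$.

\smallskip
We induct on the length of the word, the empty word being trivial. Let $vs$ be reduced, with $s\in S\setminus\{\tau(C)\}$. The points $f_s(x)$ and $g_s(y)$ belong to $f_s(C)=g_s(C)$, and so to a common cell $D$ with $\tau(D)=s^{-1}$. The word $v$ does not end in $s^{-1}$. By induction $(f_s(x),g_s(y))$ agrees at $v$, which means that $(x,y)$ agrees at $vs$.

\smallskip
\noindent\textbf{Claim 2.} For every $n\geq1$ and $x\in X$ there is $y\in X$ such that $(x,y)$ agrees at all words of length at most $n$.

\smallskip
For $n=1$ take $y=x$. This works because $f_s^{-1}(C)=g_s^{-1}(C)$ for all $s\in S$ and $C\in Q$. Now assume the claim for $n$. Let $x\in C\in Q$ and put $t=\tau(C)$. Apply the claim to the point $f_t(x)$ to get a point $y'$, and let $y=g_t^{-1}(y')$. Then $(x,y)$ agrees at $vt$ whenever $v$ has length at most $n$. Taking $v=t^{-1}$ shows that $y\in C$. So, by Claim 1, $(x,y)$ also agrees at all reduced words that do not end in $t$. This covers all words of length at most $n+1$.

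\smallskip
For a fixed $x$, the sets of points $y$ as in Claim 2 are non-empty, closed, and decreasing in $n$. By compactness, some $y$ works for all $n$. Thus $I_Q(f)\subseteq I_Q(g)$. Since $Q$ is also a ping-pong partition for $g$, the other inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
The set $O_P$ is open by definition. Suppose that $f$ has a ping-pong partition $Q$ refining $P$. The tuples $g$ in Lemma~\ref{stable} are those with $g_s\in f_sH_Q$ for all $s\in S$, so they form a neighborhood of $f$. On this neighborhood $I_Q$ is constant, and hence so is $I_P$. Thus $f\in O_P$. By Lemma~\ref{dense}, such $f$ are dense.
\end{proof}

\section{There is a comeager conjugacy class}\label{generic}

We first show that tuples with the same $P$-itineraries are approximately conjugate by elements of $H_P$.

\begin{lemma}\label{amalgam}
If $I_P(f)=I_P(g)$ and $W$ is a neighborhood of $g$, then $f\in\overline{H_P\cdot W}$.
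\end{lemma}

\begin{proof}
Let $Z$ be the set of $(x,y,\xi)\in X^3$ such that the $P$-itinerary of $x$ under $f$ equals the $P$-itinerary of $y$ under $g$. By hypothesis, the projections $\pi_1,\pi_2\colon Z\to X$ to the first two coordinates are onto. Also $\pi_1^{-1}(A)=\pi_2^{-1}(A)$ for $A\in P$. The set $Z$ is closed, and thanks to the free third coordinate it has no isolated points. The group $F$ acts on $Z$ by
\[
e_w(x,y,\xi)=(f_w(x),g_w(y),\xi).
\]

Let $R$ be a partition refining $P$. By (F1), there are homeomorphisms $\phi_1,\phi_2\colon Z\to X$ such that $\phi_i$ maps $\pi_i^{-1}(C)$ onto $C$ for every $C\in R$. Define tuples $f'$ and $g'$ by
\[
f'_w=\phi_1e_w\phi_1^{-1},\qquad g'_w=\phi_2e_w\phi_2^{-1}.
\]
Since $\phi_1^{-1}(A)=\phi_2^{-1}(A)$ for $A\in P$, the map $u=\phi_1\phi_2^{-1}$ lies in $H_P$, and $f'=u\cdot g'$.

Take $s\in S$ and $x=\phi_1(z)$. The point $f'_s(x)=\phi_1(e_s(z))$ lies in the same cell of $R$ as $\pi_1(e_s(z))=f_s(\pi_1(z))$, and $\pi_1(z)$ lies in the same cell of $R$ as $x$. Therefore
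\[
d(f'_s(x),f_s(x))\leq\max_{C\in R}\diam C+\max_{C\in R}\diam f_s(C).
\]
So $f'\to f$ as the mesh of $R$ tends to $0$, and in the same way $g'\to g$. Once $g'\in W$, we have $f'\in H_P\cdot W$, and the lemma follows.
\end{proof}

\begin{proposition}\label{typical}
There is $f\in H^m$ such that $H\cdot f$ is dense and $\overline{H_P\cdot f}$ has non-empty interior for every partition $P$.
\end{proposition}

\begin{proof}
Fix a countable basis $\mathcal W$ of $H^m$. The sets $H_P\cdot W$, for partitions $P$ and $W\in\mathcal W$, are open, so their boundaries are nowhere dense. By Theorem~\ref{constant} and the Baire category theorem, there is a tuple $f$ that lies in every $O_P$ and in none of these countably many boundaries.

Suppose that $I_P(g)=I_P(f)$ and $g\in W\in\mathcal W$. Lemma~\ref{amalgam} gives $f\in\overline{H_P\cdot W}$. By the choice of $f$ we get $f\in H_P\cdot W$, that is, $H_P\cdot f$ meets $W$. This proves that
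\[
\{g\in H^m\colon I_P(g)=I_P(f)\}\subseteq\overline{H_P\cdot f}.
\]
The set on the left is a neighborhood of $f$, because $f\in O_P$. For $P=\{X\}$ it is all of $H^m$, so $H\cdot f$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be as in Proposition~\ref{typical}. Its conjugacy class is dense, and it has the Baire property by (F2). By (F3), it is enough to show that it is not meager.

Suppose that $H\cdot f\subseteq\bigcup_n K_n$ with each $K_n$ closed. The closed sets $\{u\in H\colon u\cdot f\in K_n\}$ cover $H$, so by the Baire category theorem one of them contains a coset $uH_P$. The corresponding $K_n$ contains $u\cdot\overline{H_P\cdot f}$, and therefore has non-empty interior. Hence $H\cdot f$ is not meager.
\end{proof}

\begin{thebibliography}{HHLS}

\bibitem[AGW]{AGW} E. Akin, E. Glasner, B. Weiss, \emph{Generically there is but one self homeomorphism of the Cantor set}, Trans. Amer. Math. Soc. 360 (2008), 3613--3630.

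\bibitem[AHK]{AHK} E. Akin, M. Hurley, J. Kennedy, \emph{Dynamics of topologically generic homeomorphisms}, Mem. Amer. Math. Soc. 164 (2003), no. 783.

\bibitem[BMT]{BMT} I. Ben Yaacov, J. Melleray, T. Tsankov, \emph{Metrizable universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal. 27 (2017), 67--77.

\bibitem[D]{D} M. Doucha, \emph{Strong topological Rokhlin property, shadowing, and symbolic dynamics of countable groups}, arXiv:2211.08145.

\bibitem[DMT]{DMT} M. Doucha, J. Melleray, T. Tsankov, \emph{Dense and comeager conjugacy classes in zero-dimensional dynamics}, arXiv:2507.05474.

\bibitem[GW]{GW} E. Glasner, B. Weiss, \emph{The topological Rohlin property and topological entropy}, Amer. J. Math. 123 (2001), 1055--1070.

\bibitem[HHLS]{HHLS} W. Hodges, I. Hodkinson, D. Lascar, S. Shelah, \emph{The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}, J. London Math. Soc. (2) 48 (1993), 204--218.

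\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[KR]{KR} A. S. Kechris, C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. (3) 94 (2007), 302--350.

\bibitem[Kw]{Kw} A. Kwiatkowska, \emph{The group of homeomorphisms of the Cantor set has ample generics}, Bull. London Math. Soc. 44 (2012), 1132--1146; arXiv:1104.3340.

\end{thebibliography}

\end{document}
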